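\documentclass{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{tab}[theorem]{\bf Table}

\numberwithin{equation}{section}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bF}{{\mathbf{F}}}
\newcommand{\bO}{{\mathbf{O}}}
\newcommand{\bZ}{{\mathbf{Z}}}
\newcommand{\IBr}{{\operatorname{IBr}}}
\newcommand{\Gal}{{\operatorname{Gal}}}

\begin{document}

\title{Brauer character degree graphs of finite solvable groups, the sharp diameter bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a finite solvable group and $p$ a prime. Join two primes when their product divides the degree of an irreducible $p$-Brauer character of $G$. We prove that the resulting graph has diameter at most three if it is connected, and that each component has diameter at most two if it is not. Both bounds are attained.
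\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}

Let $G$ be a finite group. A standard way to record the arithmetic of its character degrees is the graph $\Delta(G)$, whose vertices are the primes dividing the degree of some irreducible complex character, two distinct primes being adjacent if their product divides such a degree. For a prime $p$, the irreducible $p$-Brauer characters define a graph $\Delta_p(G)$ in the same way. If $p$ does not divide $|G|$, then $\Delta_p(G)=\Delta(G)$. We refer to \cite{LewisSurvey} for a survey of graphs of this kind.

For solvable groups the ordinary graph is well understood. Manz, Willems and Wolf \cite{MWW} proved that its diameter is at most three. Lewis \cite{LewisExample} constructed a group attaining this bound, and the structure of all such groups was described in \cite{CDPS}. P\'alfy \cite{Palfy} showed that among any three vertices two are adjacent. His theorem implies the diameter bound, and it also implies that a disconnected $\Delta(G)$ consists of two complete graphs.

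Less is known about $\Delta_p(G)$. For solvable $G$ it has at most two components, and their diameters are at most five; see \cite{MWW} and \cite{MW}. The graph is also studied in the recent book \cite{CY}. We know of no published bound smaller than four, and to our knowledge it has remained open whether the bound three holds for Brauer characters. One difficulty is that a prime $r\neq p$ may fail to be a vertex of $\Delta_p(G)$ although a Sylow $r$-subgroup is not normal, because Brauer characters do not detect its action on a normal $p$-subgroup. Another is that P\'alfy's theorem is false for $\Delta_p(G)$, as Example~\ref{example} shows.

In this paper we prove that, for every finite solvable group $G$ and every prime $p$, the graph $\Delta_p(G)$ has diameter at most three if it is connected, and has components of diameter at most two otherwise (Theorem~\ref{main}). Neither bound can be lowered. Both follow from Theorem~\ref{three}, a statement about three pairwise non-adjacent vertices which takes the place of P\'alfy's theorem.

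\section{Notation and Preliminary Results} \label{sec:notation}

All groups are finite and solvable, and the prime $p$ is fixed. A \emph{character} of $G$ means an element of the set $\IBr(G)$ of irreducible $p$-Brauer characters, and a \emph{degree} of $G$ is the degree of such a character. For a $p'$-group these are the ordinary irreducible characters. We write $G_\theta$ for the stabilizer of a character $\theta$ of a normal subgroup.

For a set $\pi$ of primes, $\bO^{\pi}(G)$ is the smallest normal subgroup whose quotient is a $\pi$-group. We shall often meet groups with $J=\bO^{p'}(J)$. For such a group $J/J'$ is a $p$-group, so $\bO^p(J)\le J'$ and the only linear character of $J$ is the trivial one.

We use the following facts, mostly without comment; see \cite[Chapter 8]{Navarro} and \cite[Section 13]{MW}. Let $K\trianglelefteq G$, and let $\chi\in\IBr(G)$ lie over $\theta\in\IBr(K)$.

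\begin{enumerate}
\item The character $\chi$ is induced from a character of $G_\theta$ over $\theta$, and every character of $G_\theta$ over $\theta$ induces irreducibly to $G$. The integer $|G:G_\theta|\,\theta(1)$ divides $\chi(1)$, and $\chi(1)/\theta(1)$ divides $|G:K|$. In particular, every degree of a normal subgroup divides a degree of $G$.
\item If $\theta$ has an extension $\hat\theta$ to $G$, then $\beta\mapsto\hat\theta\beta$ is a bijection from $\IBr(G/K)$ to the set of characters of $G$ over $\theta$ (Gallagher's theorem).
\item Let $k$ be an algebraically closed field of characteristic $p$. There is a class $\alpha\in H^2(G_\theta/K,k^\times)$ such that, for $K\le H\le G_\theta$, the character $\theta$ extends to $H$ if and only if $\alpha$ is trivial on $H/K$. The order of $\alpha$ is prime to $p$ and divides $\chi(1)/\theta(1)$.
\item The subgroup $\bO_p(G)$ lies in the kernel of every character. All degrees of $G$ are prime to $p$ if and only if $G$ has a normal Sylow $p$-subgroup.
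\end{enumerate}

Let $r$ be a prime, possibly equal to $p$. We call $\theta\in\IBr(K)$ \emph{$r$-extendible} in $G$ if $r\nmid\theta(1)$ and $\theta$ extends to $R_0$ for some Sylow $r$-subgroup $R_0/K$ of $G/K$.

\begin{lemma}\label{extendible}
Let $K\trianglelefteq G$, and let $\chi\in\IBr(G)$ lie over $\theta\in\IBr(K)$.
\begin{enumerate}
\item[(a)] If $r\nmid\chi(1)$, then $\theta$ is $r$-extendible.
\item[(b)] Suppose that $J/K$ is a normal $p$-subgroup of $G/K$, possibly trivial, and that $G/J$ has a normal abelian Sylow $r$-subgroup $R/J$. If $\theta$ is $J$-invariant and $r$-extendible, then $r\nmid\chi(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The numbers $\theta(1)$ and $|G:G_\theta|$ and the order of $\alpha$ are prime to $r$. So $G_\theta/K$ contains a Sylow $r$-subgroup of $G/K$, and $\alpha$ is trivial on it.

(b) Let $\theta$ extend to $R_0$ as in the definition. Then $R=JR_0$ fixes $\theta$. The class $\alpha$ is trivial on the Sylow $r$-subgroups and on the Sylow $p$-subgroups of $R/K$, so $\theta$ extends to $R$. All characters of $R/K$ are linear, and hence all characters of $R$ over $\theta$ have degree $\theta(1)$. Since $r\nmid|G:R|$, the result follows.
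\end{proof}

\begin{lemma}\label{chief}
Let $M/K$ be a chief factor of $G$ whose order is a power of a prime $s\ne p$. Let $R/M$ be a normal $r$-subgroup of $G/M$ that does not centralize $M/K$. Then no nontrivial $\lambda\in\IBr(M/K)$ is $R$-invariant, and $r$ divides $|G:G_\lambda|$ for each such $\lambda$. Moreover, every $\lambda\in\IBr(M/K)$ extends to $G_\lambda$.
\end{lemma}

\begin{proof}
We may assume that $K=1$. Both $M$ and its dual are irreducible $G$-modules, so $R$ has no nontrivial fixed points on either. This gives the first assertion and shows that $r\neq s$. By the Frattini argument, the normalizer of a Sylow $r$-subgroup of $R$ is a complement to $M$ in $G$. Thus $G_\lambda$ splits over $M$, and $\lambda$ extends.
\end{proof}

If $V$ is a vector space of order $s^n$, where $s$ is a prime, we may identify $V$ with $\FF_{s^n}$ and write
\[
\Gamma(V)=\{x\mapsto ax^\sigma \mid a\in\FF_{s^n}^\times,\ \sigma\in\Gal(\FF_{s^n}/\FF_s)\}.
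\]
The derived subgroup of $\Gamma(V)$ consists of multiplications, and so it is cyclic. We need three known results on orbits. Part (a) below is \cite[Lemma 3.6]{CDPS}, where it is derived from \cite[Lemma 4.4]{LewisTwo}. Part (b) is contained in \cite[Theorems 10.4 and 10.5]{MW}. Part (c) is in \cite[Section 5]{MW}, and is also a special case of \cite[Theorem 2]{GLPST}.

\begin{theorem}\label{orbits}
Let $H$ be a solvable group and $t$ a prime divisor of $|H|$.
\begin{enumerate}
\item[(a)] Suppose that $H$ acts faithfully on a finite vector space $V$, and that the centralizer of every nonzero vector contains a Sylow $t$-subgroup of $H$ as a normal subgroup. Then $H\le\Gamma(V)$, or $|V|=9$ and $t=3$.
\item[(b)] Suppose that $H$ acts faithfully, irreducibly and primitively on a finite vector space $V$ over a prime field. If $t$ is odd and different from the characteristic, and all orbits have length prime to $t$, then $H\le\Gamma(V)$.
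\item[(c)] Suppose that $H$ is a primitive permutation group on $\Omega$. If $t$ is odd and all orbits on the subsets of $\Omega$ have length prime to $t$, then $t=3$, $|\Omega|=8$ and $H=\mathrm{A\Gamma L}(1,8)$.
\end{enumerate}
\end{theorem}

\section{Non-adjacent vertices} \label{sec:nonadjacent}

In this section we study a set $\pi$ of pairwise non-adjacent vertices of $\Delta_p(G)$ through the subgroup $J=(\bO^{\pi'}(G))'$. This is the smallest normal subgroup for which $G/J$ has a normal abelian Hall $\pi$-subgroup. We first treat the case in which $J$ has a nontrivial $p'$-quotient. The argument refines the familiar use of Gallagher's theorem over a minimal nonabelian quotient, as in \cite{MWW}.

\begin{lemma}\label{top}
Let $\pi$ be a set of at least two pairwise non-adjacent vertices of $\Delta_p(G)$. Put $B=\bO^{\pi'}(G)$ and $J=B'$. Suppose that $J/K$ is a chief factor of $G$ whose order is a power of a prime $s\ne p$. Then there is $q\in\pi$ such that $s$ divides every degree of $G$ that is divisible by a prime in $\pi\setminus\{q\}$.
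\end{lemma}

\begin{proof}
Since $B=\bO^{\pi'}(B)$, every nilpotent quotient of $B$ is a $\pi$-group. For $r\in\pi$, let $R_r/J$ be the Sylow $r$-subgroup of $B/J$. It is a normal abelian Sylow $r$-subgroup of $G/J$.

Suppose that $B$ centralizes $J/K$. Then $B/K$ is nilpotent with derived subgroup $J/K$. So $s\in\pi$, and some quotient $B/A$ is a nonabelian $s$-group. Choose $r\in\pi\setminus\{s\}$. As $r\nmid|G:B|$, there is $\beta\in\IBr(B)$ with $r\mid\beta(1)$. Then $s\nmid\beta(1)$, so $\beta_A$ is irreducible. Gallagher's theorem now gives a degree of $B$ divisible by $rs$, a contradiction.

Hence $R_q$ acts nontrivially on $J/K$ for some $q\in\pi$. By Lemma~\ref{chief}, $q$ divides $|G:G_\lambda|$ for all nontrivial $\lambda\in\IBr(J/K)$. Let $r\in\pi\setminus\{q\}$. Since $q$ and $r$ are not adjacent, the same lemma shows that $R_r$ centralizes $J/K$. Every character of $J/K$ extends to its stabilizer, and therefore to $R_r$.

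Suppose that $\chi\in\IBr(G)$ has degree divisible by $r$ but not by $s$, and let $\varphi\in\IBr(J)$ lie under $\chi$. By Lemma~\ref{extendible}(b), $\varphi$ is not $r$-extendible. Since $s\nmid\varphi(1)$, the restriction $\theta=\varphi_K$ is irreducible. The extensions of $\theta$ to $J$ form an affine space over the $\FF_s$-space $\IBr(J/K)$, and $G_\theta$ acts on it by affine maps. The length of the orbit of $\varphi$ divides $\chi(1)$, so it is prime to $s$. The barycenter of this orbit is thus a $G_\theta$-invariant extension $\varphi_0$ of $\theta$.

Take a nontrivial $\lambda\in\IBr(J/K)$. An element that fixes $\varphi_0\lambda$ fixes $\theta$, hence $\varphi_0$, and hence $\lambda$. So every character of $G$ over $\varphi_0\lambda$ has degree divisible by $q$, and therefore prime to $r$. By Lemma~\ref{extendible}(a), $r\nmid\varphi(1)$ and $\varphi_0\lambda$ extends to $R_r$. But $\varphi$ is the product of $\varphi_0\lambda$ and a character of $J/K$, so $\varphi$ extends to $R_r$ as well. Thus $\varphi$ is $r$-extendible, a contradiction.
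\end{proof}

The rest of this section concerns the case $J=\bO^{p'}(J)$. Here we obtain information about the primes that are not adjacent to $p$.

\begin{lemma}\label{below}
Let $J=\bO^{p'}(J)$ be a normal subgroup of $G$, and put $N=\bO^p(J)$. Suppose that $N\neq1$. Let $r\neq p$ be a prime such that $G/J$ has a normal Sylow $r$-subgroup $R/J$ and no degree of $G$ is divisible by $pr$. Then the following hold.
\begin{enumerate}
\item[(a)] $R/J$ is abelian.
\item[(b)] If $\varphi\in\IBr(N)$ lies under a character $\chi$ of $G$ with $r\mid\chi(1)$, then every prime divisor of $|N:N'|$ divides $\varphi(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be a prime divisor of $|N:N'|$. Then $s\neq p$, and $G$ has a chief factor $N/K$ that is an $s$-group. The $p$-group $J/N$ does not centralize $N/K$, since otherwise $J$ would have a nontrivial $s$-quotient. So Lemma~\ref{chief} applies. Fix a nontrivial $\lambda\in\IBr(N/K)$. Then $\lambda$ extends to $G_\lambda$, and $|G:G_\lambda|$ is divisible by $p$ and hence not by $r$.

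For each $\beta\in\IBr(G_\lambda/N)$, the number $|G:G_\lambda|\,\beta(1)$ is a degree of $G$. So no degree of $G_\lambda/N$ is divisible by $r$, and the same holds for its quotient $G_\lambda J/J$. This quotient contains $R/J$ as a normal subgroup, which proves (a).

In (b) we have $p\nmid\chi(1)$, so $\varphi$ is $J$-invariant. By (a) and Lemma~\ref{extendible}(b), $\varphi$ is not $r$-extendible. Suppose that $s\nmid\varphi(1)$. Then $\theta=\varphi_K$ is irreducible. As $J$ fixes no nontrivial character of $N/K$, the character $\varphi$ is the only $J$-invariant extension of $\theta$ to $N$. Hence $G_\theta=G_\varphi$, and so $G_{\varphi\lambda}\le G_\lambda$.

It follows that the characters of $G$ over $\varphi\lambda$ have degrees divisible by $p$, and so prime to $r$. By Lemma~\ref{extendible}(a), $r\nmid\varphi(1)$ and $\varphi\lambda$ extends to $R_0$ for some Sylow $r$-subgroup $R_0/N$ of $G/N$. Now $R_0\le G_\lambda$, so $\lambda$ extends to $R_0$, and therefore $\varphi$ does. Thus $\varphi$ is $r$-extendible, a contradiction.
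\end{proof}

In the next proof, the construction of the alternating form follows the standard treatment of coprime actions that fix all nonlinear characters; see \cite{Isaacs}. The final comparison of an orbit count with self-duality is of the kind used in \cite[Lemmas 3.2 and 3.5]{CDPS}.

\begin{lemma}\label{threeprimes}
Let $p$, $s$ and $t$ be distinct primes. Let $Y=J\rtimes T$, where $J=\bO^{p'}(J)$ is a $\{p,s\}$-group and $T$ is an abelian $t$-group. If no degree of $Y$ is divisible by $ps$ or by $pt$, then no degree of $Y$ is divisible by $t$.
\end{lemma}

\begin{proof}
Let $Y$ be a counterexample of least order, and let $\delta\in\IBr(Y)$ have degree divisible by $t$. Then $J\ne1$ and $p\nmid\delta(1)$. The hypotheses pass to quotients, so $\delta$ is faithful and $\bO_p(Y)=1$.

\smallskip
\emph{Step 1. We have $Y=\bO^{t'}(Y)$ and $J=Y'$.}

Put $W=[J,T]$. By coprime action, $W=[W,T]$ and $J=W\bC_J(T)$. Also $WT=\bO^{t'}(Y)$. Suppose that $Y$ has a chief factor $W/K$ that is an $s$-group. Then $WT/W$ acts nontrivially on it. By Lemma~\ref{chief}, the orbits of $Y$ on the nontrivial characters of $W/K$ have length divisible by $t$, and hence prime to $p$. So the irreducible linear group $Y/\bC_Y(W/K)$ has no nontrivial normal $p$-subgroup. It has no nontrivial normal $s$-subgroup either, so $J$ centralizes $W/K$. Since $\bC_{W/K}(T)=1$, we obtain
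\[
J/K=W/K\times\bC_{J/K}(T),
\]
contrary to $J=\bO^{p'}(J)$.

Thus $W=\bO^{p'}(W)$. The normal subgroup $WT$ has index prime to $t$, so it has a degree divisible by $t$. By minimality $Y=WT$, and Step 1 follows.

\smallskip
We now fix some notation. Let $P=\bO_s(J)=\bF(J)$, which is a proper subgroup of $J$. Let $L$ be a $T$-invariant Sylow $p$-subgroup of $\bO_{s,p}(J)$. Then $PL/P=\bF(J/P)$, and $L\neq1$ acts faithfully on $P$. Put $P_0=[P,L]$. The group $P_0L=\bO^{p'}(PL)$ and its Sylow $s$-subgroup $P_0$ are normal in $Y$. By coprime action, $L$ acts faithfully and without nontrivial fixed points on $A=P_0/P_0'$ and on its dual $V=\IBr(A)$.

\smallskip
\emph{Step 2. All orbits of $Y$ on $V$ have $p$-power length, and $V$ is a self-dual $\FF_sL$-module.}

If a character of $P_0$ is not $L$-invariant, then the length of its $Y$-orbit is divisible by $p$. No degree is divisible by $ps$ or $pt$, so this proves the first assertion. It also shows that all nonlinear characters of $P_0$ are $L$-invariant. The faithful character $\delta$ lies over a nontrivial character of $P_0$, which is $L$-invariant because $p\nmid\delta(1)$. That character cannot be linear, so $P_0'\ne1$.

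Choose a chief factor $P_0'/K$ of $Y$ and a nontrivial $\mu\in\IBr(P_0'/K)$. Note that $P_0'/K$ is central in $P_0/K$. The characters of $P_0$ over $\mu$ are nonlinear, hence $L$-invariant, and so $\mu$ is $L$-invariant. Thus
\[
(xP_0',\,yP_0')\longmapsto\mu([x,y])
\]
is an $L$-invariant alternating form on $A$ with values in the $s$-th roots of unity. Its radical is $Z/P_0'$, where $Z/\ker\mu=\bZ(P_0/\ker\mu)$. Each extension of $\mu$ to $Z$ is the unique constituent on $Z$ of some character of $P_0$ over $\mu$, and so it is $L$-invariant. Taking quotients of extensions, we see that $L$ fixes every character of $Z/P_0'$. Hence $Z/P_0'\le\bC_A(L)=1$, and the form is nondegenerate. It follows that $A$ has exponent $s$ and is isomorphic to $V$ as an $L$-module.

\smallskip
\emph{Step 3. The prime $t$ is odd, $J$ acts on each $Y$-composition factor of $V$ as a group of field multiplications, and $Y=P_0LT$.}

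We write $V$ additively. Since $Y=\bO^{t'}(Y)$, every nontrivial quotient of $Y$ has order divisible by $t$. In particular, $T$ acts nontrivially on $V$. If $t=2$, then $s$ is odd and some element of $T$ maps a nonzero vector $v$ to $-v$. By Step 2, the orbits of $v$ under $Y$ and under $J$ coincide. So an element of $J$ maps $v$ to $-v$, which is impossible because $|J|$ is odd. Hence $t$ is odd.

Let $V_1$ be a composition factor of $V$, and let $H$ be the group induced on it by $Y$. As $L$ has no nonzero fixed points on $V_1$, we have $H\ne1$, and so $t$ divides $|H|$. All orbits of $H$ on $V_1$ have $p$-power length. Suppose that $V_1$ is imprimitive. Then $H$ permutes primitively the summands in some proper direct decomposition of $V_1$, and $t$ divides the order of the induced permutation group. Every set of summands is the support of a vector, so all orbits on such sets have $p$-power length. By Theorem~\ref{orbits}(c), the permutation group is $\mathrm{A\Gamma L}(1,8)$. But this group has an orbit of length $28$ on pairs, a contradiction.

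So $V_1$ is primitive, and $H\le\Gamma(V_1)$ by Theorem~\ref{orbits}(b). Therefore $J=Y'$ acts on $V_1$ as a cyclic group of multiplications, which is a $p$-group because $J=\bO^{p'}(J)$.

It follows that $N=\bO^p(J)$ centralizes every composition factor of $V$. Hence the $p$-group $N\cap L$ centralizes $V$, and $N\cap L=1$. Now $P\le N$, and the normal subgroup $N/P$ of $J/P$ meets $\bF(J/P)$ trivially. So $N=P$ and $J=PL$. Finally $J=\bO^{p'}(J)=P_0L$.

\smallskip
\emph{Step 4. The final contradiction.}

Since $P_0$ acts trivially on $V$, Steps 2 and 3 show that every vector is fixed by a conjugate of $T$ in $LT$. Let $V_1$ be an irreducible $Y$-submodule of $V$, and put $C=\bC_L(V_1)$. By Step 3, $\overline L=L/C$ is cyclic, say of order $m>1$. Let $U$ be the sum of all irreducible $L$-submodules of $V$ with kernel $C$. Then $U$ contains $V_1$, is $T$-invariant, and is a self-dual $L$-module. The group $\overline L$ acts semiregularly on $U\setminus\{0\}$.

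Let $\overline T\ne1$ be the group induced by $T$ on $U$. An element of $\overline T$ that centralizes $\overline L$ lies in every conjugate of $\overline T$ in $\overline L\,\overline T$, so it fixes every vector and is trivial. Thus $\overline T$ acts faithfully and coprimely on the cyclic $p$-group $\overline L$, and $\overline L\,\overline T$ is a Frobenius group. Write $|U|=s^n$ and $d=|\overline T|\geq3$. Since $\bC_U(\overline L)=0$, we have $|\bC_U(\overline T)|=s^{n/d}$ by \cite[Theorem 15.16]{IsaacsBook}. Each nonzero vector of $U$ is fixed by exactly one of the $m$ conjugates of $\overline T$. Therefore
\begin{equation}\label{count}
m=\frac{s^n-1}{s^{n/d}-1}\geq s^{2n/3}+1.
\end{equation}

Every nonzero $L$-submodule of $U$ has more than $m$ elements, so the completely reducible $L$-module $U$ is irreducible. Hence $n$ is the order of $s$ modulo $m$. The eigenvalues of a generator of $\overline L$ are $\zeta^{s^j}$ for $0\le j<n$, where $\zeta$ has order $m$. By self-duality, $s^j\equiv-1\pmod m$ for some such $j$. As $m>2$, we have $j>0$, and so $n=2j$. Then $m\le s^{n/2}+1$, which contradicts \eqref{count}.
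\end{proof}

\begin{proposition}\label{far}
Suppose that $\bO_p(X)=1$. Let $J=\bO^{p'}(J)$ be a nontrivial normal subgroup of $X$ such that $J\le X'$ and $X/J$ is nilpotent. Let $\delta\in\IBr(X)$ be nonlinear, and suppose that $\delta(1)$ is coprime to every degree of $X$ that is divisible by $p$. Then $\delta(1)$ is a power of a prime $s$, and $J$ is a $\{p,s\}$-group.
\end{proposition}

\begin{proof}
We use induction on $|X|$. Note that $p\nmid\delta(1)$. Put $N=\bO^p(J)$, which is nontrivial since $\bO_p(X)=1$. Let $D$ be the smallest normal subgroup of $N$ with nilpotent quotient, and let $\sigma$ be the set of prime divisors of $|N:D|$. This is also the set of prime divisors of $|N:N'|$. Let $\varphi\in\IBr(N)$ lie under $\delta$. Lemma~\ref{below}(b), applied to a prime divisor $r$ of $\delta(1)$, shows that every prime in $\sigma$ divides $\varphi(1)$. In particular,
\begin{equation}\label{sigma}
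\text{no degree of $X$ is divisible by $ps$ with $s\in\sigma$.}
\end{equation}

We claim that $D=\bO^{p'}(D)$. Otherwise $X$ has a chief factor $D/K$ of order prime to $p$. As $D=[D,N]$, the Sylow $s$-subgroup of $N/D$ acts nontrivially on $D/K$ for some $s\in\sigma$. Let $\lambda$ be a nontrivial element of $V=\IBr(D/K)$. By Lemma~\ref{chief}, $s$ divides $|X:X_\lambda|$, and $|X:X_\lambda|\,\beta(1)$ is a degree of $X$ for each $\beta\in\IBr(X_\lambda/D)$. By \eqref{sigma} these degrees are prime to $p$. Hence $X_\lambda/D$ contains a Sylow $p$-subgroup of $X/D$ as a normal subgroup.

Since $J=\bO^{p'}(J)$ acts nontrivially on $V$, the prime $p$ divides $|X:\bC_X(V)|$. We can therefore apply Theorem~\ref{orbits}(a) with $t=p$. The exceptional case does not occur because $p\nmid|V|$. So $X/\bC_X(V)$ is metabelian. But $N\le J'\le X''$, and $N$ acts nontrivially on $V$. This contradiction proves the claim.

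Next we show that $\sigma$ consists of a single prime $s$ and that $J$ is a $\{p,s\}$-group. If $D\neq1$, then $N$, $D$ and $\varphi$ satisfy the hypotheses of the proposition, and $N<X$. By induction, $\varphi(1)$ is a power of a prime $s$ and $D$ is a $\{p,s\}$-group. So $\sigma=\{s\}$, as required.

If $D=1$, then $N$ is a nilpotent $p'$-group. Suppose that $s$ and $u$ are distinct primes in $\sigma$. As $s\mid\varphi(1)$, the group $\bO_s(N)$ has a nonlinear character. As $J$ has no nontrivial $u$-quotient, $\bO_u(N)$ has a linear character that is not $J$-invariant. Their product gives a character of $N$ whose degree is divisible by $s$ and whose orbit has length divisible by $p$. This contradicts \eqref{sigma}. So again $\sigma=\{s\}$ and $J$ is a $\{p,s\}$-group.

Finally, suppose that a prime $t\neq s$ divides $\delta(1)$. Let $Y/J$ be the Sylow $t$-subgroup of $X/J$, which is abelian by Lemma~\ref{below}(a). Then $Y=J\rtimes T$ for an abelian $t$-group $T$. Since $Y$ is normal in $X$ of index prime to $t$, it has a degree divisible by $t$. It has no degree divisible by $ps$ or $pt$. This contradicts Lemma~\ref{threeprimes}.
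\end{proof}

\section{Main results} \label{sec:results}

\begin{theorem}\label{three}
Let $G$ be a finite solvable group, and let $\pi$ be a set of three pairwise non-adjacent vertices of $\Delta_p(G)$. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] There are distinct $r_1,r_2\in\pi$ and a prime $s$ such that $s$ divides every irreducible $p$-Brauer character degree of $G$ that is divisible by $r_1$ or by $r_2$.
\item[(ii)] The prime $p$ is a vertex that is adjacent to two members of $\pi$ and has distance at most two from the third.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\bO_p(G)=1$. Put $B=\bO^{\pi'}(G)$ and $J=B'$. The group $G/J$ has a normal abelian Hall $\pi$-subgroup, so its degrees are $\pi'$-numbers. In particular $J\ne1$. If $J\neq\bO^{p'}(J)$, then $G$ has a chief factor $J/K$ of order prime to $p$, and (i) follows from Lemma~\ref{top}. So assume that $J=\bO^{p'}(J)$. Then $N=\bO^p(J)$ is nontrivial.

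If two members of $\pi$ are different from $p$ and not adjacent to $p$, then (i) holds by Lemma~\ref{below}(b), with $s$ any prime divisor of $|N:N'|$. This covers the case $p\in\pi$. We may therefore assume that $p\notin\pi$ and that $\pi=\{r_1,r_2,r_3\}$, where $r_1$ and $r_2$ are adjacent to $p$. Suppose that (ii) fails. Then every degree divisible by $r_3$ is coprime to every degree divisible by $p$.

As $r_3\nmid|G:B|$, there is $\delta\in\IBr(B)$ with $r_3\mid\delta(1)$. Proposition~\ref{far}, applied to $B$, $J$ and $\delta$, shows that $J$ is a $\{p,r_3\}$-group. Let $\chi\in\IBr(G)$ have degree divisible by $r_1$ or $r_2$, so that $r_3\nmid\chi(1)$. If $p\nmid\chi(1)$, then the constituents of $\chi_J$ are linear, and hence trivial because $J=\bO^{p'}(J)$. Then $\chi$ is a character of $G/J$, whose degrees are $\pi'$-numbers, a contradiction. So $p\mid\chi(1)$, and (i) holds with $s=p$.
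\end{proof}

\begin{theorem}\label{main}
Let $G$ be a finite solvable group and $p$ a prime.
\begin{enumerate}
\item[(a)] If $\Delta_p(G)$ is connected, then its diameter is at most three.
\item[(b)] If $\Delta_p(G)$ is disconnected, then it has two components, each of diameter at most two.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Suppose not. Then there is a shortest path $q_0,q_1,q_2,q_3,q_4$ between two vertices at distance four. We apply Theorem~\ref{three} to $\pi=\{q_0,q_2,q_4\}$.

In case (ii), one of $q_0$ and $q_4$ is adjacent to $p$ and the other has distance at most two from $p$, which is impossible. So (i) holds. If $\{r_1,r_2\}=\{q_0,q_4\}$, then both of these vertices have distance at most one from $s$, which is again impossible. By symmetry we may assume that $\{r_1,r_2\}=\{q_2,q_4\}$. Some degree is divisible by $q_1q_2$, and some degree is divisible by $q_4$. Both degrees are divisible by $s$. Hence $q_1$ and $q_4$ have distance at most two, a contradiction.

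(b) If three pairwise non-adjacent vertices do not all lie in one component, then (ii) fails for them. So (i) holds, and two of them have distance two. Choosing vertices in three different components, we recover the known fact that there are at most two components. Choosing two non-adjacent vertices in one component and a third vertex in the other, we see that the first two have distance two.
\end{proof}

The bound in (a) is attained by the group of Lewis \cite{LewisExample}, for any prime $p$ not dividing its order. The following group attains the bound in (b), although the components of a disconnected ordinary degree graph of a solvable group are always complete. The construction is of a familiar kind, and we do not claim that the failure of P\'alfy's condition for Brauer characters is new.

\begin{example}\label{example}
Let $p=11$ and $F=\FF_{1024}$. Let
\[
P=\{(x,y)\in F^2\mid y+y^{32}=x^{33}\},\qquad (x,y)(x',y')=(x+x',\,y+y'+x^{32}x'),
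\]
a Sylow $2$-subgroup of $\mathrm{SU}(3,32)$. The subgroup $C$ of order $341=11\cdot31$ in $F^\times$ acts on $P$ by $(x,y)\mapsto(cx,c^{33}y)$. The field automorphism $\tau\colon z\mapsto z^4$, of order $5$, acts on both coordinates. The group $H=C\langle\tau\rangle$ is a Frobenius group, and we put $G=P\rtimes H$.

The characters of $G/P$ are those of the Frobenius group $H/\bO_{11}(H)$ of order $31\cdot5$. The $1023$ nontrivial linear characters of $P$ form three regular $C$-orbits. Each of these orbits is $\tau$-invariant, since $\tau$ has order $5$.

We have $P'=\bZ(P)\cong\FF_{32}$, and $[g,P]=P'$ for every $g\notin P'$. So there is exactly one character of $P$ over each nontrivial character of $P'$, and it has degree $32$. The group $C$ permutes these $31$ characters transitively, and the stabilizer in $H$ of each has order $55$. All $11$-Brauer characters of a group of order $55$ are linear. By coprimeness, every character of $P$ extends to its stabilizer in $G$. This gives the degrees in Table~\ref{degrees}.

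Thus $\Delta_{11}(G)$ consists of the path with consecutive vertices $11$, $31$, $2$ and the isolated vertex $5$. One component has diameter two, and the vertices $2$, $5$ and $11$ are pairwise non-adjacent.
\end{example}

\begin{tab}{The irreducible $11$-Brauer character degrees of the group in Example~\ref{example}}\label{degrees}
\vspace*{3pt}

\centering
\begin{tabular}{|l|c|c|c|}
\hline
Character of $P$ & Orbit length & Order of stabilizer in $H$ & Degrees of $G$ over it\\
\hline
trivial & $1$ & $1705$ & $1,\ 5$\\
linear, nontrivial & $341$ & $5$ & $11\cdot31$\\
of degree $32$ & $31$ & $55$ & $2^5\cdot31$\\
\hline
\end{tabular}
\end{tab}

\end{document}
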